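\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\ff}{\mathbf f}
\newcommand{\q}{\mathbf q}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\vv}{\mathbf v}
\newcommand{\hQ}{\mathcal Q_h}
\newcommand{\ind}{\mathbf 1}
\newcommand{\hphi}{\widehat\varphi}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{\bf Local limits of high genus bipartite maps:\\ a short proof with a single root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uniform bipartite maps with prescribed face degrees and high genus converge locally to
infinite Boltzmann planar maps, whatever the tail of the face degrees. We give a shorter
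proof of this theorem of Budzinski. Like the original one, it starts from the result of
Budzinski and Louf that the subsequential limits are mixtures of Boltzmann maps. It needs
no second root, and it yields the limiting weights explicitly.
\end{abstract}

\section{Introduction}

The local limit of uniform triangulations whose genus is proportional to their size was
identified by Budzinski and Louf~\cite{BL19}: it is one of the hyperbolic triangulations
of Curien~\cite{Cur16}. The same authors treated bipartite maps with prescribed face
degrees in~\cite{BL22}, under a moment condition which Budzinski then removed
in~\cite{B24}. This note gives a simpler proof of the main theorem of~\cite{B24}.

A \emph{face degree sequence} is a finitely supported sequence $\ff=(f_j)_{j\geq1}$ of
nonnegative integers, and we set $|\ff|=\sum_j jf_j$. For
$0\leq g\leq\frac12\sum_j(j-1)f_j$, let $M_{\ff,g}$ be uniform among the rooted bipartite
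maps of genus $g$ having $f_j$ faces of degree $2j$ for each $j$. The limits are the
infinite Boltzmann planar maps $\MM_\q$ of~\cite[Appendix C]{B18}, which are indexed by a
set $\hQ$ of weight sequences (see Section~\ref{sec:notation}).

\begin{thm}[\cite{B24}]\label{thm:main}
Let $\alpha=(\alpha_j)_{j\geq1}$ be a nonnegative sequence and $\theta$ a number such that
\begin{equation}\label{eq:param}
\sum_{j\geq1}j\alpha_j=1,\qquad 0\leq\theta<\frac12\sum_{j\geq1}(j-1)\alpha_j .
\end{equation}
There is $\q\in\hQ$, depending only on $(\alpha,\theta)$, with the following property.
Whenever $0\leq g_n\leq\frac12\sum_j(j-1)f^n_j$ and
\begin{equation}\label{eq:regime}
|\ff^n|\to\infty,\qquad \frac{f^n_j}{|\ff^n|}\to\alpha_j\ \text{ for all } j,\qquad
\frac{g_n}{|\ff^n|}\to\theta,
\end{equation}
the maps $M_{\ff^n,g_n}$ converge in distribution to $\MM_\q$ for the local topology.
Moreover, $(\alpha,\theta)\mapsto\q$ is a bijection from the set of pairs
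satisfying~\eqref{eq:param} onto $\hQ$.
\end{thm}

\paragraph{Explicit weights.}
The relation between $(\alpha,\theta)$ and $\q$ is left implicit in~\cite{BL22,B24}, but it
comes out of our proof. For $\omega\geq1$, let $s\geq0$ be given by $\omega=\cosh^2(s/2)$,
and put
\[
P_j(\omega)=\binom{2j-1}{j}^{-1}\sum_{i=0}^{j-1}\binom{2i}{i}(4\omega)^{j-1-i},\qquad
\Phi_\alpha(\omega)=\frac{s}{\sinh s}\sum_{j\geq1}j\alpha_j\Big(1-\frac1{P_j(\omega)}\Big),
\]
where $s/\sinh s=1$ for $s=0$. If $\omega$ is the unique solution of
$\Phi_\alpha(\omega)=\sum_j(j-1)\alpha_j-2\theta$, then
\begin{equation}\label{eq:explicit}
q_j=\frac{j\alpha_j}{\binom{2j-1}{j}R^{j-1}P_j(\omega)},\qquad\text{where}\quad
\frac1R=\sum_{j\geq1}j\alpha_j\Big(1-\frac1{P_j(\omega)}\Big).
\end{equation}

\paragraph{Earlier proofs.}
By~\cite[Theorem 2]{BL22}, the subsequential limits have the form $\MM_\QQ$ with $\QQ$
random. This is the starting point of~\cite{B24}, and it is ours too. The problem is to
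show that $\QQ$ is deterministic, which was done in three steps.
\begin{enumerate}
\item The weights seen from two independent roots are equal. This is the two-holes
argument of~\cite{BL19,BL22}, which needs $\sum_jj^2\alpha_j<\infty$. In~\cite{B24} it is
replaced by a classification of Markovian pairs of infinite maps and a second moment
computation.
\item Hence $(\alpha,\theta)$ prescribes, almost surely, the law of the root face degree and
the mean inverse root degree given $\QQ$ \cite[Corollary 31]{BL22}.
\item These two statistics determine $\QQ$. For lack of a formula for the mean inverse
degree, this takes an indirect argument of about eight pages~\cite[Section 5.4]{BL22},
which is invoked in~\cite{B24}.
\end{enumerate}
More recently, Lions~\cite{L26} found a new proof that the limit is planar in the case of
triangulations. This concerns an earlier stage of the argument.

\paragraph{Sketch of the proof.}
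We skip step 1 and obtain step 2 directly (Section~\ref{sec:pattern}). Condition the map to
contain at its root a pattern bounded by two edges, and collapse this pattern. The result
is again a uniform map, with the same $\alpha$ and $\theta$. In the limit, on the other hand,
the operation biases the law of $\QQ$ by a monomial, which can be chosen freely. The means
of our two statistics are thus unaffected by any such bias, so the statistics are constant.
This half-page argument replaces Sections 4 and 5 of~\cite{B24} in the proof of
Theorem~\ref{thm:main}. We then replace step 3 by a closed formula for the mean inverse degree
(Section~\ref{sec:degree}), whose monotonicity is elementary (Section~\ref{sec:mono}).

Our patterns extend the two used in~\cite{B24}. The use of moments to study $\QQ$, and of
Euler's formula to match the genus with the mean inverse degree, comes from~\cite{BL19},
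where this mean is computed for triangulations. The tools of Section~\ref{sec:degree} are
classical. To our knowledge, the single-root argument and the formula of
Proposition~\ref{prop:d} are new. We use no result from~\cite{B24} or
from~\cite[Section 5]{BL22}, and we do not revisit the quenched convergence obtained as a
byproduct in~\cite{B24}.

\section{Notation}\label{sec:notation}

\paragraph{Maps.}
All maps are bipartite and rooted at an oriented edge. Its origin $\rho$ is the root vertex,
and the face on its right is the root face. Two maps are close for the local topology if
their balls of large radius around $\rho$ agree, a ball being made of the faces incident to
its vertices. A \emph{map of the $2p$-gon} is a map whose root face has degree $2p$ and is
regarded as external. Its boundary need not be simple. The only map of the $0$-gon is a single
vertex.

\paragraph{Map inclusion.}
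We follow the conventions of the lazy peeling process~\cite{Bud16,BL22}. A \emph{map with a
hole} is a finite planar map $m$ with a marked face, the hole, bounded by a simple cycle. The
other faces are called internal, and they must form a connected subgraph of the dual. The
one-edge map is also allowed, with a hole of perimeter $2$. If the hole has perimeter $2p$, then
$m\subset M$ means that $M$ results from filling it with a map of the $2p$-gon.

\paragraph{Infinite Boltzmann maps.}
A nonnegative sequence $\q$ belongs to $\hQ$ if there are a random infinite one-ended planar
map $\MM_\q$, with finite vertex and face degrees, and constants $C_p$ such that
\begin{equation}\label{eq:boltz}
\P(m\subset\MM_\q)=C_p\prod_{f\text{ internal face of }m}q_{\deg(f)/2}
\end{equation}
for each $m$ with a hole of perimeter $2p$. We quote the following facts
from~\cite[Appendix C]{B18} (see also~\cite[Sections 2.3 and 2.4]{BL22}, where $4R$ is
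called $c_\q$). The law of $\MM_\q$ is determined by $\q$. The equation
\begin{equation}\label{eq:R}
R=1+\sum_{j\geq1}\binom{2j-1}{j}q_jR^j
\end{equation}
has a smallest positive solution $R$, and there is $\omega\geq1$ such that for all $p\geq1$,
\begin{equation}\label{eq:C}
C_p=R^{p-1}\sum_{i=0}^{p-1}\binom{2i}{i}(4\omega)^{p-1-i}
=\binom{2p-1}{p}R^{p-1}P_p(\omega).
\end{equation}
In particular $C_1=1$. We set $C_0=0$. Our two statistics are
\[
a_j(\q)=\frac1j\,\P(\text{the root face of $\MM_\q$ has degree }2j),\qquad
d(\q)=\E\Big[\frac1{\deg_{\MM_\q}(\rho)}\Big].
\]
Taking for $m$ a single $2j$-gon in~\eqref{eq:boltz}, we get
\begin{equation}\label{eq:face}
ja_j(\q)=q_jC_j,\qquad\text{and so}\qquad\sum_{j\geq1}q_jC_j=1.
\end{equation}

\section{Setup}\label{sec:setup}

Fix sequences as in Theorem~\ref{thm:main} and write $M_n=M_{\ff^n,g_n}$. Apart from the
facts above, the only result that we import is the following.

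\begin{thm}[{\cite[Theorem 2]{BL22}}]\label{thm:BL}
The sequence $(M_n)$ is tight for the local topology. Each subsequential limit is a mixture
$\MM_\QQ$: there is a random $\QQ\in\hQ$ such that, given $\QQ=\q$, the limit has the law of
$\MM_\q$.
\end{thm}

The next three statements are proved in Sections~\ref{sec:pattern}, \ref{sec:degree}
and~\ref{sec:mono} respectively, independently of each other.

\begin{prop}\label{prop:as}
If $\MM_\QQ$ is a subsequential limit of $(M_n)$, then almost surely
\begin{equation}\label{eq:match}
a_j(\QQ)=\alpha_j\ \text{ for all }j\geq1,\qquad
2d(\QQ)=\sum_{j\geq1}(j-1)\alpha_j-2\theta .
\end{equation}
\end{prop}

\begin{prop}\label{prop:d}
Let $\q\in\hQ$, and let $R$ and $\omega=\cosh^2(s/2)$ be as in~\eqref{eq:R}
and~\eqref{eq:C}. Then
\[ d(\q)=\frac1{2R}\,\frac{s}{\sinh s}. \]
\end{prop}

\begin{lem}\label{lem:mono}
If $\alpha$ is nonnegative, $\sum_jj\alpha_j=1$ and $\alpha_1<1$, then $\Phi_\alpha$ is
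strictly decreasing on $[1,\infty)$ and $\Phi_\alpha(1)=\sum_j(j-1)\alpha_j$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First consider any $\q\in\hQ$, and write $a=(a_j(\q))_{j\geq1}$. By~\eqref{eq:C}
and~\eqref{eq:face}, the first identity of~\eqref{eq:explicit} holds with $a$ in place of
$\alpha$. Dividing~\eqref{eq:R} by $R$ then gives the second one. Since $P_1=1$ and $1/R>0$,
this forces $a_1<1$. Proposition~\ref{prop:d} now reads $2d(\q)=\Phi_a(\omega)$. By
Lemma~\ref{lem:mono}, the pair $(a,d(\q))$ determines $\omega$, hence $R$, hence $\q$. We
also obtain
\begin{equation}\label{eq:range}
0<2d(\q)\leq\sum_{j\geq1}(j-1)a_j(\q).
\end{equation}

Thus at most one element of $\hQ$ satisfies~\eqref{eq:match}. By Theorem~\ref{thm:BL} and
Proposition~\ref{prop:as}, such an element $\q$ exists and every subsequential limit of the
tight sequence $(M_n)$ is $\MM_\q$. This proves the convergence, and~\eqref{eq:explicit}.

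Every pair satisfying~\eqref{eq:param} arises in~\eqref{eq:regime}: take
$f_j^n=\lfloor n\alpha_j\rfloor$ and $g_n=\lfloor n\theta\rfloor$ for large $n$. So
$(\alpha,\theta)\mapsto\q$ is defined on all these pairs. Finally, for a given $\q\in\hQ$,
the equations~\eqref{eq:match} have exactly one solution $(\alpha,\theta)$, and it
satisfies~\eqref{eq:param} by~\eqref{eq:face} and~\eqref{eq:range}. This proves bijectivity.
\end{proof}

\section{Conditioning on a pattern at the root}\label{sec:pattern}

\begin{proof}[Proof of Proposition~\ref{prop:as}]
Let $\varphi$ be either $1/\deg(\rho)$, or $1/j$ times the indicator that the root face has
degree $2j$. Put $\hphi(\q)=\E[\varphi(\MM_\q)]$, which is $d(\q)$ or $a_j(\q)$. By invariance
under uniform rerooting and Euler's formula, $\E[\varphi(M_{\ff,g})]$ equals respectively
\[
\frac{2-2g+|\ff|-\sum_if_i}{2|\ff|}\qquad\text{or}\qquad\frac{f_j}{|\ff|}.
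\]
Along $(\ff^n,g_n)$, this tends to the value $\ell$ that~\eqref{eq:match} predicts for
$\hphi(\QQ)$ (the sum passes to the limit because $\sum_{i>I}f_i\leq|\ff|/I$). The limit
is still $\ell$ if boundedly many faces are removed from $\ff^n$.

Fix a face degree sequence $\vv$. Draw $1+\sum_iv_i$ parallel edges in the plane. For each
$i$, choose $v_i$ of the bounded digons between them, and turn each into a face of degree
$2i$ by adding a dangling path of $i-1$ edges. Declare the outer digon to be the hole, and
root the map on its boundary. This gives a map $m_\vv$ with a hole of perimeter $2$, so
\[ \P(m_\vv\subset\MM_\q)=\q^\vv:=\prod_iq_i^{v_i}. \]
In particular $\hQ\subset[0,1]^{\mathbb N}$. If $m_\vv\subset M$, let $TM$ be the map
obtained by collapsing $m_\vv$ to a single edge, which becomes the root. The inverse
operation slits the root edge and inserts $m_\vv$. Therefore:
\begin{itemize}
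\item given $m_\vv\subset M_n$, the map $TM_n$ has the law of $M_{\ff^n-\vv,g_n}$ (for
large $n$);
\item given $m_\vv\subset\MM_\q$, the map $T\MM_\q$ has the law of $\MM_\q$, because
inserting $m_\vv$ at the root of a map with a hole multiplies~\eqref{eq:boltz} by $\q^\vv$.
\end{itemize}
The function $M\mapsto\ind_{m_\vv\subset M}\,(\varphi(TM)-\ell)$ is bounded and depends on a
ball of fixed radius. Hence, along our subsequence,
\[
\E\big[\QQ^\vv(\hphi(\QQ)-\ell)\big]
=\lim_n\E\big[\ind_{m_\vv\subset M_n}(\varphi(TM_n)-\ell)\big]
=\lim_n\P(m_\vv\subset M_n)\big(\E[\varphi(M_{\ff^n-\vv,g_n})]-\ell\big)=0,
\]
where the last product is read as $0$ when the probability vanishes. So the finite signed
measure $(\hphi(\q)-\ell)\,\P(\QQ\in\mathrm d\q)$ on the compact space $[0,1]^{\mathbb N}$
integrates every monomial to $0$. By the Stone--Weierstrass theorem it is zero, that is,
$\hphi(\QQ)=\ell$ almost surely.
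\end{proof}

\section{The mean inverse degree}\label{sec:degree}

Let $W_k$ be the sum, over the finite planar maps of the $2k$-gon, of the product of
$q_{\deg(f)/2}$ over their internal faces $f$. Thus $W_0=1$. Set
\[
V=\sum_{j\geq1}q_jx^{j-1},\qquad W=\sum_{k\geq0}W_kx^{-k-1},\qquad K=V+W .
\]

\begin{lem}\label{lem:deg}
For $\q\in\hQ$ and $r\geq1$, we have
$\P(\deg_{\MM_\q}(\rho)=r)=\sum_{k\geq1}C_k\,[x^k]K^r$.
\end{lem}

\begin{proof}
Suppose that $\deg(\rho)=r$, and slit the root edge into an external face of degree $2$.
Apply Tutte's decomposition, or equivalently the lazy peeling of~\cite{Bud16}, around $\rho$:
repeatedly delete the edge that follows the external corner at $\rho$, and keep the component
of $\rho$. There are no loops, so $\rho$ becomes isolated after $r+1$ steps. Let $2p$ denote
the current degree of the external face. By planarity, each step is of one of two kinds:
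\begin{itemize}
\item an internal face of degree $2j$ merges with the external face, and $p$ changes by $j-1$;
\item the edge is a bridge, a map of the $2k$-gon is cut off, and $p$ changes by $-k-1$.
\end{itemize}
So $p$ goes from $1$ to $0$ and is positive until the last step. By one-endedness, exactly one
of the pieces cut off is infinite. We mark the corresponding step.

The decomposition is reversible. Such a marked path, together with a finite piece for each
unmarked negative step, encodes a map $m$ with a hole in place of the infinite piece, and
$\MM_\q$ produces these data if and only if $m\subset\MM_\q$. Summing~\eqref{eq:boltz} over
the finite pieces, we see that $\P(\deg(\rho)=r)$ is the total weight of these marked paths.
Here a step $j-1\geq0$ has weight $q_j$, and a step $-k-1<0$ has weight $W_k$ if it is
unmarked and $C_k$ if it is marked.

By the cycle lemma~\cite{R60}, a sequence of integers with sum $-1$ has exactly one cyclic
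shift whose proper partial sums are all nonnegative (it starts just after the first minimum of
the partial sums). Rotating the marked step to the end is therefore a weight-preserving
bijection onto the unconstrained sequences of $r$ unmarked steps, with some sum $k$, followed
by the marked step $-k-1$. The lemma follows.
\end{proof}

We next need the classical solution of Tutte's equation in the Zhukovsky
variable~\cite[Chapter 3]{E16}, which is quick to check. For this purpose, we view the $q_j$
as indeterminates and $R$ as the power series defined by~\eqref{eq:R}. We work with power
series in the $q_j$ whose coefficients are Laurent series in $1/x$, or equivalently in $1/w$,
where
\[
x=R\,\frac{(1+w)^2}{w}.\qquad\text{We also set}\qquad
B(w)=\sum_{j\geq1}q_jR^{j-1}\sum_{i\geq0}\binom{2j-1}{j+i}w^i .
\]
Equation~\eqref{eq:R} and the binomial expansion of $(1+w)^{2j-1}$ give respectively
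\begin{equation}\label{eq:B}
1-B(0)=1/R,\qquad (1+w)V=B(1/w)+wB(w).
\end{equation}

\begin{lem}\label{lem:tutte}
We have $1-K=\dfrac{1-B(w)}{1+1/w}$.
\end{lem}

\begin{proof}
Tutte's equation $W_p=\sum_jq_jW_{p+j-1}+\sum_{k+l=p-1}W_kW_l$, for $p\geq1$, determines the
$W_p$ from $W_0=1$ by induction. It says that $xW(1-V-W)$ contains no negative power of $x$.
Let $\widetilde W=(1-B(1/w))/(1+w)$. By~\eqref{eq:B}, this is a series in $1/x$ with leading
term $1/x$, and $1-V-\widetilde W=(1-B(w))/(1+1/w)$. Hence
\[ x\widetilde W(1-V-\widetilde W)=R\,(1-B(w))(1-B(1/w)). \]
The coefficient of each monomial in the $q_j$ on the right is a Laurent polynomial invariant
under $w\mapsto1/w$, that is, a polynomial in $w+2+1/w=x/R$. So no negative power of $x$
occurs, and $\widetilde W=W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:d}]
Let $L_k=\sum_{r\geq1}\frac1r[x^k]K^r$. Take logarithms in Lemma~\ref{lem:tutte}. Neither
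$\log(1+1/w)$ nor the $x^k$ with $k\leq0$ contain positive powers of $w$, so
\begin{equation}\label{eq:log}
[w^i]\sum_{k\geq1}L_kx^k=[w^i]\sum_{r\geq1}\frac{B(w)^r}{r}\qquad\text{for all }i\geq1.
\end{equation}
Both sides are built from power series in the $q_j$ with nonnegative coefficients, so we may
evaluate~\eqref{eq:log} at our sequence $\q\in\hQ$, and we do so from now on. The series $R$
then sums to the smallest positive solution of~\eqref{eq:R}, as one sees by iterating that
equation from $R=1$. By Lemma~\ref{lem:deg}, we have $d(\q)=\sum_kL_kC_k$.

For a series $F$ in $w$, put
\[ \Lambda F=\sum_{i\geq1}\frac{\sinh(is)}{\sinh s}\,[w^i]F, \]
where the ratio is $i$ if $s=0$. Since $x-4R\omega=R(w+1/w-2\cosh s)$, the recurrence
satisfied by $\sinh(is)$ gives $\Lambda\big((x-4R\omega)w^i\big)=R\,\ind_{i=0}$ for all
$i\in\mathbb Z$. Hence $\Lambda(x^{k+1})=4R\omega\,\Lambda(x^k)+R^{k+1}\binom{2k}{k}$.
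By~\eqref{eq:C}, the numbers $RC_k$ obey the same recurrence, and both sequences vanish at
$k=0$. So $\Lambda(x^k)=RC_k$ for all $k\geq0$. We apply this twice, to sums of nonnegative
terms. With~\eqref{eq:log}, and then with~\eqref{eq:face} and~\eqref{eq:B}, it gives
\begin{equation}\label{eq:two}
R\,d(\q)=\Lambda\Big(\sum_{r\geq1}\frac{B^r}{r}\Big),\qquad
1=\frac{\Lambda(xV)}{R}=\Lambda\big((1+w)B\big).
\end{equation}

For a power series $F$ with nonnegative coefficients, $\Lambda F$ is the slope
$\frac{F(e^s)-F(e^{-s})}{e^s-e^{-s}}$, or the left derivative $F'(1)$ if $s=0$. Since
$\Lambda(1+w)=1$, the second identity in~\eqref{eq:two} says that the function
\[ G(w)=(1+w)(1-B(w)) \]
is finite on $[0,e^s]$ and has zero slope between $e^{-s}$ and $e^s$. As $G$ is concave, it
follows that $G(e^s)=G(e^{-s})\geq G(0)=1/R>0$. Thus $B<1$ on $[0,e^s]$, and on this interval
\[ \sum_{r\geq1}\frac{B^r}{r}=\log(1+w)-\log G(w). \]
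The slope of $\log G$ between $e^{-s}$ and $e^s$ vanishes as well, so the first identity
in~\eqref{eq:two} becomes
\[
R\,d(\q)=\frac{\log(1+e^s)-\log(1+e^{-s})}{e^s-e^{-s}}=\frac{s}{2\sinh s}.
\]
For $s=0$, the slope is the derivative of $\log(1+w)$ at $1$, which is $\frac12$ as required.
\end{proof}

\section{Monotonicity}\label{sec:mono}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
We have $\binom{2j-1}{j}P_j(\omega)=[z^{j-1}](1-4\omega z)^{-1}(1-4z)^{-1/2}$. Comparing with
the first two derivatives of $(1-4z)^{-1/2}=\sum_j\binom{2j}{j}z^j$, we find
\[ P_j(1)=j,\qquad P_j'(1)=\tfrac23\,j(j-1). \]
This gives the value of $\Phi_\alpha(1)$. Now write $\Phi_\alpha$ as a product of two
positive factors:
\[
\Phi_\alpha(\omega)=\frac{\omega^{2/3}s}{\sinh s}\times
\sum_{j\geq2}j\alpha_j\,\omega^{-2/3}\Big(1-\frac1{P_j(\omega)}\Big).
\]
The first factor is strictly decreasing. Indeed, for $s>0$, its logarithmic derivative in $s$
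multiplied by $\sinh s$ equals
\[
\frac23(\cosh s-1)+\frac{\sinh s}{s}-\cosh s
=\sum_{k\geq2}\Big(\frac1{2k+1}-\frac13\Big)\frac{s^{2k}}{(2k)!}<0 .
\]
It remains to see that each term of the second factor is nonincreasing, which amounts to
$\frac32\omega P_j'\leq P_j(P_j-1)$. The polynomial $P_j$ has degree $j-1$ and nonnegative
coefficients. So for $\omega\geq1$ we have $\omega P_j'(\omega)\leq P_j'(1)\,\omega^{j-1}$,
and Jensen's inequality gives $P_j(\omega)\geq j\,\omega^{P_j'(1)/j}=j\,\omega^{2(j-1)/3}\geq j$.
Therefore
\[
P_j(P_j-1)\geq\frac{j-1}{j}P_j^2\geq j(j-1)\,\omega^{j-1}\geq\frac32\,\omega P_j'. \qedhere
\]
\end{proof}

\end{document}
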